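\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\As}{\mathscr{A}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Ck}{\mathbb{C}_k}
\newcommand{\Ek}{\mathbb{E}_k}
\newcommand{\Pk}{\mathbb{P}_k}
\newcommand{\Mk}{\mathbb{M}_k}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EL}{\exists\mathcal{L}}
\newcommand{\Lc}{\mathcal{L}(\#)}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\nil}{[\,]}
\newcommand{\IFF}{\;\Longleftrightarrow\;}
\newcommand{\EF}{Ehrenfeucht--Fra\"{\i}ss\'{e}}

\begin{document}

\title{Game Comonads without Games:\\ A Direct Proof of the Abramsky--Shah Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
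\maketitle

\begin{abstract}
Abramsky and Shah proved that each of the \EF, pebbling and modal comonads captures three logical equivalences: existential positive, full, and counting. Their proof translates each of these nine statements into a game, and then appeals to a classical theorem about that game. We give one short, self-contained argument for all nine, in which no game occurs. Formulas are evaluated at the nodes of the tree underlying the comonad. One direction is then a single induction on formulas, and the other is a single recursion on the tree. The argument applies to arbitrary relational vocabularies, and extends the counting statements from finite to countable structures. We also give direct proofs of the coalgebraic descriptions of tree-depth, tree-width and synchronization-tree depth.
\end{abstract}

\section{Introduction}

Game comonads turn questions about the expressive power of a logic into questions about morphisms. They began with the pebbling comonad of Abramsky, Dawar and Wang \cite{ADW}. Abramsky and Shah \cite{AS} then showed that quantifier rank, number of variables and modal depth all follow one pattern. Their main theorem has a uniform statement, but its proof is assembled from many separate results. Our aim is a proof as uniform as the statement.

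\subsection*{The setting}

Fix $k \geq 1$. Throughout, $\Ck$ is one of three comonads and $\LL$ is the associated logic:
\begin{itemize}
\item for the \EF\ comonad $\Ek$, the formulas of quantifier rank $\leq k$;
\item for the pebbling comonad $\Pk$, the formulas in the variables $x_1,\dots,x_k$;
\item for the modal comonad $\Mk$, the modal formulas of depth $\leq k$.
\end{itemize}
The first two logics have equality. Conjunctions and disjunctions may be empty or infinite. The existential positive part of $\LL$ is written $\EL$. Its extension by the quantifiers $\exists_{\geq n}$, $n \in \mathbb{N}$, or by graded modalities, is written $\Lc$. For a logic $\KK$, the notation $\As \equiv^{\KK} \Bs$ means that no sentence of $\KK$ distinguishes $\As$ from $\Bs$. In the modal case structures are pointed, and a sentence is a modal formula evaluated at the point.

\subsection*{The route through games}

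The proof in \cite{AS} has two stages. The first matches each categorical equivalence with an existential, back-and-forth or bijective game. The second matches that game with a logic, and is quoted from the literature. It draws on Kolaitis and Vardi \cite{KV}, the \EF\ and pebble game theorems \cite{Libkin}, Hella \cite{Hella}, Hennessy and Milner \cite{HM}, and results on graded bisimulation \cite{Rijke,AIS}. The journal version \cite{AS21} and the survey \cite{AR24} keep both stages.

Later work makes one stage or the other more uniform. Arboreal categories \cite{AR23} axiomatize the first, and H\"artter and Otto \cite{HO} treat modal, first-order and counting quantifiers by a common game. Reggio and Riba \cite{RR} construct Hintikka formulas for abstract games, in order to bound their distinguishing power by that of infinitary logic. Here we remove the intermediate games, and replace both stages.

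\subsection*{Main Results}

There are three categorical equivalences, defined precisely in Section~\ref{sec:logic}. We write $\As \rightleftarrows_k \Bs$ when coKleisli morphisms exist in both directions, $\As \leftrightarrow_k \Bs$ when there is a locally invertible pair of sets of them, and $\As \cong_k \Bs$ for coKleisli isomorphism.

\begin{theorem}\label{thm:main}
For each of the three comonads, and all structures $\As$ and $\Bs$:
\begin{enumerate}
\item $\As \equiv^{\EL} \Bs \IFF \As \rightleftarrows_k \Bs$.
\item $\As \equiv^{\LL} \Bs \IFF \As \leftrightarrow_k \Bs$.
\item $\As \equiv^{\Lc} \Bs \IFF \As \cong_k \Bs$, provided that $\As$ and $\Bs$ are at most countable. In the modal case it suffices that each world has at most countably many successors under each relation.
\end{enumerate}
For finite structures, and for image-finite ones in the modal case, the same statements hold with finitary formulas.
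\end{theorem}

This contains the first main theorem of \cite{AS}, together with the versions for infinite structures in Section~3 of that paper. The proof rests on two observations.
\begin{itemize}
\item Each logical operation asks for one property of maps between trees. Every map transports $\exists$, local inverses transport $\neg$, and injectivity transports counting (Proposition~\ref{prop:pres}).
\item Among the children of two nodes, those satisfying everything true at a given child are defined by one formula. So a map preserving all formulas can be built by greedy choices (Proposition~\ref{prop:match}).
\end{itemize}
No characterization of a logic by a game is used, and no result of \cite{AS} or \cite{ADW} is assumed.

The ingredients are classical, and our contribution is the shortcut obtained by applying them directly to the comonads. Quantifiers are read as modalities in \cite{ANB}. The separating conjunction in Proposition~\ref{prop:match} is the Hennessy--Milner argument \cite{HM}, and matching types of equal multiplicity is the idea behind Hella's bijections \cite{Hella}. Locally invertible pairs, the idea of obtaining a local inverse by prescribing one branch, and the embedding of $\Ek$ in $\Pk$ all come from \cite{AS}.

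The same description of the comonads gives the second main theorem of \cite{AS}, whose tree-width part is due to \cite{ADW}. The \emph{coalgebra number} of $\As$ is the smallest $k \geq 1$ for which $\As$ carries a $\Ck$-coalgebra.

\begin{theorem}\label{thm:coalg}
The coalgebra number of a finite non-empty structure is its tree-depth for $\Ek$, and its tree-width plus one for $\Pk$. For $\Mk$, the coalgebra number of a synchronization tree of finite positive height is that height.
\end{theorem}

Here the saving is more modest: the tree-width argument needs neither a normal form for tree decompositions nor the intermediate notion of pebbled forest cover.

\section{Game Comonads}

We recall the three constructions in a common notation. The vocabulary is any set of relation symbols of positive finite arity.

A \emph{play} in $\As$ is a sequence $s = [(p_1,a_1),\dots,(p_j,a_j)]$, $j \geq 0$, where the $p_i$ are \emph{labels} and the $a_i$ lie in $A$. Its \emph{word} is $p_1\cdots p_j$. Each comonad specifies which words are allowed, and a prefix-closed set $T\As$ of plays with those words. This is a tree with root $\nil$. We write $\ch_p(s)$ for the set of plays in $T\As$ of the form $s[(p,a)]$, and regard $T\As$ and $T\Bs$ as disjoint.

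In every case the counit, and the coextension of a function $f$ from plays to $B$, are given by
\[ \ve(s) = a_j, \qquad f^*(s) = [(p_1,f(s_1)),\dots,(p_j,f(s_j))], \]
where $s_i$ is the prefix of $s$ of length $i$. A \emph{coKleisli morphism} from $\As$ to $\Bs$ is a homomorphism $f : \Ck\As \to \Bs$. The identity is $\ve$, and the composite of $f$ and $g$ is $g \circ f^*$. The formulas above give $\ve^* = \mathsf{id}$, $\ve \circ f^* = f$ and $(g \circ f^*)^* = g^* \circ f^*$. Hence $f$ and $g$ are inverse coKleisli morphisms exactly when $f^*$ and $g^*$ are inverse functions.

\subsection{The Pebbling and \EF\ Comonads}

For $\Pk$ the labels are $1,\dots,k$, and all words and plays are allowed. If $p$ occurs in $s$, let $s|p$ be the longest prefix of $s$ whose last label is $p$. We call these prefixes \emph{live} in $s$. Of two prefixes live in $s$, the shorter is live in the longer. We evaluate formulas at $s$ in $\As$, using the assignment $x_p \mapsto \ve(s|p)$.

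The universe of $\Pk\As$ consists of the non-empty plays. A tuple $(s_1,\dots,s_n)$ satisfies $R$ if $R^{\As}(\ve s_1,\dots,\ve s_n)$ and, of any two of the $s_i$, one is live in the other. Taking $s$ to be the longest of the $s_i$, we can restate this as
\begin{equation}\label{eq:rel}
R^{\Ck\As} = \{\, (s|p_1,\dots,s|p_n) \mid s \in T\As,\ \text{each $p_i$ occurs in $s$},\ s \models R(x_{p_1},\dots,x_{p_n}) \,\}.
\end{equation}

For $\Ek$ we make the same definitions, but allow only the words $1\,2\cdots j$ with $j \leq k$. Every non-empty prefix is now live, and erasing the labels gives the presentation in \cite{AS}.

In both cases, an \emph{$I$-morphism} is a coKleisli morphism which remains one when $\As$ and $\Bs$ are expanded by a symbol $I$ for equality.

\subsection{The Modal Comonad}

Here the vocabulary consists of unary symbols $P$ and binary symbols $R_\alpha$. Each structure has a point $a_0$, which homomorphisms must preserve. The labels are the indices $\alpha$, and the allowed words are those of length $\leq k$. A play with such a word lies in $T\As$ if $R_{p_i}^{\As}(a_{i-1},a_i)$ for $1 \leq i \leq j$.

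The universe of $\Mk\As$ is all of $T\As$, with point $\nil$ and $\ve\nil = a_0$. In it, $P(s)$ holds if $P^{\As}(\ve s)$, and $R_\alpha(s,t)$ holds if $t \in \ch_\alpha(s)$. We evaluate modal formulas at $s$ by evaluating them at the world $\ve(s)$ of $\As$. Since the logic has no equality, we count every coKleisli morphism as an $I$-morphism.

\subsection{Morphisms as maps of trees}

A \emph{tree map} is a function $h : T\As \to T\Bs$ which preserves the root and sends each $\ch_p(s)$ into $\ch_p(h(s))$. In particular it preserves words. The \emph{atoms} over a word $w$ are the formulas $R(x_{p_1},\dots,x_{p_n})$ and $x_p = x_q$ whose indices occur in $w$; in the modal case they are the propositional variables. We say that $h$ \emph{preserves} a formula $\vphi$ if $s \models \vphi$ implies $h(s) \models \vphi$.

\begin{proposition}\label{prop:dict}
Under $f \mapsto f^*$, coKleisli morphisms correspond bijectively to the tree maps which preserve all atoms other than equalities, and $I$-morphisms to those which preserve all atoms.
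\end{proposition}
\begin{proof}
Every tree map $h$ is $f^*$ for exactly one function $f$ (point-preserving in the modal case), namely $f = \ve \circ h$.

For $\Pk$ and $\Ek$, every $f^*$ is a tree map, and the value of $x_p$ at $f^*(s)$ is $f(s|p)$. So by \eqref{eq:rel}, $f$ preserves $R$ iff $f^*$ preserves the atoms with symbol $R$. This also applies to $R = I$.

For $\Mk$, a point-preserving $f$ preserves the binary relations iff $f^*$ takes its values in $T\Bs$, that is, iff $f^*$ is a tree map. It then preserves the unary relations iff $f^*$ preserves atoms.
\end{proof}

\section{Logical Equivalences}\label{sec:logic}

We can now give the definitions from \cite{AS}. Let $\mathcal{S}(\As,\Bs)$ be the set of coKleisli morphisms $f$ such that $s$ and $f^*(s)$ satisfy the same atoms, for every $s$. This is the winning condition of \cite{AS}: the two assignments define a partial isomorphism or, in the modal case, corresponding worlds agree on the unary predicates.
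\begin{itemize}
\item $\As \rightleftarrows_k \Bs$ means that there are homomorphisms $\Ck\As \to \Bs$ and $\Ck\Bs \to \As$.
\item $\As \leftrightarrow_k \Bs$ means that there are non-empty sets $F \subseteq \mathcal{S}(\As,\Bs)$ and $G \subseteq \mathcal{S}(\Bs,\As)$ for which $H = \{ f^* \mid f \in F \cup G\}$ is \emph{locally invertible}: for each $h \in H$ and each $s$ in its domain, some $h' \in H$ has $h'(h(s)) = s$.
\item $\As \cong_k \Bs$ means that there are mutually inverse $I$-morphisms between $\As$ and $\Bs$.
\end{itemize}
The introduction of \cite{AS} states the last definition without the $I$-condition. Proposition~\ref{prop:eq} will show that Theorem~\ref{thm:main} holds on either reading.

\subsection{One syntax for the three logics}

Let $\KK$ be one of $\EL$, $\LL$, $\Lc$. We regard $\forall$, $\exists_{\leq n}$ and boxes as abbreviations using negation. For an allowed word $w$ of length $j$, let $\KK_w$ consist of the following formulas of $\KK$:
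\begin{itemize}
\item for $\Pk$, those whose free variables have indices occurring in $w$;
\item for $\Ek$, those of rank $\leq k-j$ with free variables among $x_1,\dots,x_j$, up to renaming of bound variables;
\item for $\Mk$, those of depth $\leq k-j$.
\end{itemize}
At a play with word $w$ we only consider formulas in $\KK_w$, and preservation is understood accordingly. At the root these are exactly the sentences of $\KK$.

Write $\Diamond_p$ for $\exists x_p$ and $\Diamond^n_p$ for $\exists_{\geq n} x_p$. In the modal case these symbols denote the ordinary and graded diamonds. Then in all three cases:
\begin{itemize}
\item[(L1)] $\KK_w$ is generated by $\bigwedge$, $\bigvee$ and, unless $\KK = \EL$, by $\neg$, from the atoms over $w$ and the formulas $\Diamond_p\psi$ (also $\Diamond_p^n\psi$ if $\KK = \Lc$), where $wp$ is allowed and $\psi \in \KK_{wp}$.
\item[(L2)] $s \models \Diamond_p^n\psi$ iff at least $n$ members of $\ch_p(s)$ satisfy $\psi$. The case $n=1$ gives $\Diamond_p\psi$.
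\end{itemize}
For $\Ek$, (L1) holds because an outermost quantifier can be renamed to bind $x_{j+1}$, the next to bind $x_{j+2}$, and so on. Everything else is immediate from the definitions. The next two subsections use only (L1), (L2) and Proposition~\ref{prop:dict}.

\subsection{From morphisms to formulas}

\begin{proposition}\label{prop:pres}
Let $H$ be a set of atom-preserving tree maps between $T\As$ and $T\Bs$, in either direction. Its members preserve $\EL$. If $H$ is locally invertible, they preserve $\LL$. If in addition they are injective, they preserve $\Lc$.
\end{proposition}
\begin{proof}
We use induction on formulas, for all $h \in H$ and all plays at once. Atoms, conjunctions and disjunctions are immediate.

If $u \in \ch_p(s)$ satisfies $\psi$, then by induction so does $h(u) \in \ch_p(h(s))$. Hence $h$ preserves $\Diamond_p\psi$, and it preserves $\Diamond_p^n\psi$ if it is injective.

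For negation, suppose $s \models \neg\psi$, and choose $h' \in H$ with $h'(h(s)) = s$. By induction $h'$ preserves $\psi$, so $h(s)$ cannot satisfy $\psi$.
\end{proof}

\subsection{From formulas to morphisms}

For plays $s,t \in T\As \cup T\Bs$ with the same word $w$, write $s \preceq t$ if every formula of $\KK_w$ true at $s$ is true at $t$. This is a preorder. When $\KK$ has negation it is an equivalence relation, and we call its classes \emph{types}.

\begin{proposition}\label{prop:match}
Let $s \preceq t$ have word $w$, let $wp$ be allowed, and put $U = \ch_p(s)$, $V = \ch_p(t)$.
\begin{enumerate}
\item For each $u \in U$ there is $v \in V$ with $u \preceq v$.
\item If $\KK = \Lc$ and $U$, $V$ are at most countable, then each type has the same number of members in $U$ as in $V$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $u \in U \cup V$. For each $v \in U \cup V$ with $u \not\preceq v$, choose a formula of $\KK_{wp}$ true at $u$ and false at $v$. Let $\chi_u$ be the conjunction of these formulas. Then
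\[ v \models \chi_u \IFF u \preceq v \qquad (v \in U \cup V). \]
If $u \in U$, then $\Diamond_p\chi_u$ holds at $s$, hence at $t$, which proves (1). In (2), $s$ and $t$ agree on $\Diamond_p^n\chi_u$ for every $n$. So the type of $u$ has at least $n$ members in $U$ iff it has at least $n$ in $V$, and these conditions determine a cardinal $\leq \aleph_0$.
\end{proof}

\begin{theorem}\label{thm:I}
Theorem~\ref{thm:main} holds if the two morphisms in part~(1) are required to be $I$-morphisms.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:dict}, we may work with atom-preserving tree maps. All three implications from right to left follow from Proposition~\ref{prop:pres}, applied at the roots.

Conversely, suppose $\As \equiv^{\KK} \Bs$, so that the roots are related by $\preceq$ in both directions. Call a tree map $h$ \emph{good} if $s \preceq h(s)$ for all $s$. Good maps preserve atoms. We build one, in either direction, by recursion on length. Send the root to the root. Once $h(s)$ is defined, send each $u \in \ch_p(s)$ to any $v \in \ch_p(h(s))$ with $u \preceq v$. Proposition~\ref{prop:match}(1) says that a choice is always available, whatever choices were made earlier. This proves (1).

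For (2), let $H$ be the set of all good maps, in both directions. Since $\preceq$ is now symmetric, they reflect atoms as well as preserving them. Given $h \in H$ and $s$, run the recursion in the opposite direction, and along the branch leading to $h(s)$ make the choices $h(s') \mapsto s'$, for the prefixes $s'$ of $s$. These choices are permitted because $h(s') \preceq s'$. The result is an $h' \in H$ with $h'(h(s)) = s$.

For (3), Proposition~\ref{prop:match}(2) lets us choose a type-preserving bijection $\ch_p(s) \to \ch_p(h(s))$ at every step. By induction on length, $h$ is then a bijection, and its inverse is again a good tree map.

Finally, the only conjunction we have formed is $\chi_u$, which is finite when $U$ and $V$ are. So for finite or image-finite structures the proof applies verbatim to the finitary logics.
\end{proof}

\subsection{Equality}

It remains to remove the $I$-condition for $\Ek$ and $\Pk$. For morphisms out of $\Ek\As$ this is observed in \cite{AS}. For counting logics on finite structures, equality was eliminated by Dawar, Jakl and Reggio \cite{DJR} in their study of homomorphism counts. We only need to prescribe a few choices in the recursion above.

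We use the familiar fact that substituting one variable for another increases neither the rank nor the number of variables needed. To see the latter, let $X = \{x_1,\dots,x_k\}$ and $\rho : X \to X$. Define $\vphi^\rho$ by applying $\rho$ in atoms, commuting with the connectives, and setting $(Qx.\,\psi)^\rho = Qy.\,\psi^{\rho[x \mapsto y]}$ for each quantifier $Q$, where $y \in X \setminus \rho(X \setminus \{x\})$. Such a $y$ exists by counting, and it captures no variable.

\begin{proposition}\label{prop:eq}
Let $\Ck$ be $\Ek$ or $\Pk$.
\begin{enumerate}
\item If there is a coKleisli morphism from $\As$ to $\Bs$, then there is an $I$-morphism.
\item If $\As$ and $\Bs$ are at most countable and are isomorphic in the coKleisli category, then there are mutually inverse $I$-morphisms between them.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\KK$ be the equality-free part of $\EL$ in case (1), and of $\Lc$ in case (2), and define $\preceq$ from this logic. The proofs of Propositions~\ref{prop:pres} and~\ref{prop:match} do not depend on which atoms are present. So by Propositions~\ref{prop:dict} and~\ref{prop:pres}, the root of $T\As$ is $\preceq$ the root of $T\Bs$, and we can build a good map $h$ as before, using bijections in case (2). We maintain the further invariant that $h(s)$ satisfies every equality true at $s$, and in case (2) no others.

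Suppose $t = h(s)$ has word $w$, and $wp$ is allowed. For each $q \neq p$ occurring in $w$, let $u_q \in \ch_p(s)$ and $v_q \in \ch_p(t)$ be the unique children satisfying $x_p = x_q$. If $\vphi \in \KK_{wp}$, then $\vphi[x_q/x_p] \in \KK_w$, and so
\[ u_q \models \vphi \;\Longrightarrow\; s \models \vphi[x_q/x_p] \;\Longrightarrow\; t \models \vphi[x_q/x_p] \;\Longrightarrow\; v_q \models \vphi . \]
Thus $u_q \preceq v_q$. By the invariant, $u_q \mapsto v_q$ is well defined, and in case (2) it is injective. Choose $h$ on $\ch_p(s)$ to extend it. In case (2) we can still choose a type-preserving bijection, since in each type we have used the same finite number of children on both sides.

Now $x_p = x_q$ is preserved on $\ch_p(s)$, and in case (2) it is reflected, by injectivity. Equalities not involving $x_p$ keep the truth values they had at $s$ and $t$. So the invariant persists. Hence $h$, and in case (2) also $h^{-1}$, preserves all atoms, and Proposition~\ref{prop:dict} applies.
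\end{proof}

Theorem~\ref{thm:I} and Proposition~\ref{prop:eq} together prove Theorem~\ref{thm:main}.

\section{Coalgebras and combinatorial parameters}

A \emph{coalgebra} is a homomorphism $\gamma : \As \to \Ck\As$ with $\ve \circ \gamma = \mathsf{id}$ and $\mathsf{id}^* \circ \gamma = (\gamma \circ \ve)^* \circ \gamma$. Comparing the two sides of the second equation entry by entry, we see that the equations say:
\begin{itemize}
\item[(C)] $\ve(\gamma(a)) = a$, and every non-empty prefix $s$ of $\gamma(a)$ equals $\gamma(\ve s)$.
\end{itemize}
Call distinct elements \emph{adjacent} if they occur together in a tuple of some relation of $\As$. For $\Ek$ and $\Pk$, a function satisfying (C) is a homomorphism exactly when:
\begin{itemize}
\item[(H)] for adjacent $a$ and $b$, one of $\gamma(a)$, $\gamma(b)$ is live in the other.
\end{itemize}
Theorem~\ref{thm:coalg} follows from the next three propositions.

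\subsection{The \EF\ comonad and tree-depth}

A finite structure has tree-depth $\leq k$ if its universe has a forest order in which adjacent elements are comparable and chains have at most $k$ elements. The argument here is that of \cite{AS}.

\begin{proposition}
A finite structure has an $\Ek$-coalgebra iff its tree-depth is $\leq k$.
\end{proposition}
\begin{proof}
A coalgebra $\gamma$ is injective, so pulling back the prefix order along it gives a forest order with chains of size $\leq k$. Adjacent elements are comparable by (H). Conversely, given such an order, let $\gamma(a)$ list the elements $\leq a$ in increasing order. This satisfies (C), and it satisfies (H) because all non-empty prefixes are live.
\end{proof}

\subsection{The pebbling comonad and tree-width}

A \emph{tree decomposition} assigns a bag $\lambda(x) \subseteq A$ to each node $x$ of a finite rooted tree. Adjacent elements must share a bag, and the nodes whose bags contain a given element must form a non-empty connected set. The tree-width is $< k$ if all bags can be taken of size $\leq k$.

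\begin{proposition}
A finite structure has a $\Pk$-coalgebra iff its tree-width is $< k$.
\end{proposition}
\begin{proof}
Given a coalgebra $\gamma$, the set $\gamma(A) \cup \{\nil\}$ is prefix-closed by (C). On this tree, put $\lambda(s) = \{ a \mid \gamma(a) \text{ is live in } s\}$. A play has at most $k$ live prefixes, so $|\lambda(s)| \leq k$. Adjacent elements share a bag by (H). We have $a \in \lambda(\gamma(a))$, and if $a \in \lambda(s)$, then $a$ lies in every bag between $\gamma(a)$ and $s$. This gives connectedness.

Conversely, take a decomposition with bags of size $\leq k$. Working from the root, we define plays $s_x$ and values $\gamma(a)$ so that $\gamma(a)$ is live in $s_x$ for all $a \in \lambda(x)$. Let $y$ be the parent of $x$; at the root, use $s_y = \nil$ and $\lambda(y) = \varnothing$. Reserve the last labels of the plays $\gamma(a)$ with $a \in \lambda(x) \cap \lambda(y)$. Since $|\lambda(x)| \leq k$, the elements $a \in \lambda(x) \setminus \lambda(y)$ can be given distinct unreserved labels $p_a$. Append the pairs $(p_a,a)$ to $s_y$ in any order to form $s_x$, and let $\gamma(a)$ be the prefix ending with the new pair $(p_a,a)$. The choice of labels maintains the invariant.

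By connectedness, each element is appended at exactly one node. So $\gamma$ is well defined and satisfies (C). Adjacent elements share a bag $\lambda(x)$, so their plays are both live in $s_x$, which gives (H).
\end{proof}

\subsection{The modal comonad and synchronization tree depth}

A pointed structure is a \emph{synchronization tree} if each world is reached from the point by exactly one labelled path. Its height is the supremum of the lengths of these paths. The statement in \cite{AS} is phrased in terms of the submodel generated by the point. The coalgebra must be taken on that submodel too, since $\ve \circ \gamma = \mathsf{id}$ forces every world to be reachable.

\begin{proposition}
A pointed structure has an $\Mk$-coalgebra iff it is a synchronization tree of height $\leq k$.
\end{proposition}
\begin{proof}
If $\gamma$ is a coalgebra, then $\gamma(b)$ is a path from $a_0$ to $b$ of length $\leq k$. Moreover $\gamma(a_0) = \nil$, and $R_\alpha(a,b)$ forces $\gamma(b) = \gamma(a)[(\alpha,b)]$. By induction on length, every path from $a_0$ to $b$ equals $\gamma(b)$. Conversely, in a synchronization tree of height $\leq k$, sending each world to its path is a homomorphism satisfying (C).
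\end{proof}

\section{Further Directions}

We note some variations which need no new argument.

\textbf{Finite vocabularies.}
For $\Ek$ and $\Mk$ over a finite vocabulary, (L1) and downward induction on the length of $w$ show that $\EL_w$ and $\LL_w$ have finitely many formulas up to equivalence, each equivalent to a finitary one. In these cases parts (1) and (2) of Theorem~\ref{thm:main} hold for the finitary logics on all structures.

\textbf{Uncountable structures.}
Part (3) needs a bound on cardinality. Over the empty vocabulary, sets of sizes $\aleph_0$ and $\aleph_1$ satisfy the same sentences, but for $\Ek$ and $\Pk$ their trees have different sizes. If we admit $\exists_{\geq\kappa}$, or the corresponding modalities, for every cardinal $\kappa$, the same proof gives (3) for all structures.

\textbf{Recovering the games.}
A winning strategy for Duplicator in an existential game is, by definition, a tree map preserving all atoms. So Propositions~\ref{prop:dict} and~\ref{prop:eq} also give Theorem~1 of \cite{AS}, that such a strategy exists iff a coKleisli morphism does.

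\subsection*{Concluding remarks}

The proof of Theorem~\ref{thm:I} needs only that morphisms are atom-preserving maps of labelled trees, and that quantifiers range over children. It would be interesting to know how far the comonads for guarded logics and generalized quantifiers, surveyed in \cite{AR24}, can be treated in the same way.

\end{document}
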